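\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mad}{\operatorname{mad}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\pchi}{\vec{\chi}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{\Large The Sharp Bound for Proper Orientations of 3-Colorable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

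\begin{document}
\maketitle

\begin{abstract}
Chen, Mohar and Wu [J. Combin. Theory Ser. B 161 (2023)] showed that the proper orientation number $\pchi(G)$ of a bipartite graph exceeds $\ceil{\mad(G)/2}$ by at most $3$, and that $3$ is best possible. For $3$-colorable graphs, the corresponding constant was known to lie between $5$ and $7$. We determine it. Every $3$-colorable graph satisfies
$$
   \pchi(G)\le\ceil{\mad(G)/2}+6,
$$
and for every $k\ge11$ there is a $3$-colorable graph with $\mad(G)=2k$ and $\pchi(G)=k+6$. In particular, the lower bound $\floor{5r/2}-2$ of Wang, Wang and Yu for $r$-colorable graphs is not optimal in general. The upper bound comes from a greedy eviction process and a completion criterion that does not depend on the outdegree still available. It gives a polynomial-time algorithm when a $3$-coloring is part of the input.
\end{abstract}

\section{Introduction}

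We consider finite simple graphs. Colorings are proper vertex colorings unless we say otherwise, and $[a,b]$ is the set of integers from $a$ to $b$. The outdegree and indegree of a vertex $v$ in an orientation are $d^+(v)$ and $d^-(v)$.

An orientation is \emph{proper} when the two ends of each edge have different outdegrees. The \emph{proper orientation number} $\pchi(G)$ is the least $M$ for which $G$ has a proper orientation with all outdegrees at most $M$. Such orientations always exist, as observed by Borowiecki, Grytczuk and Pil\'sniak~\cite{BGP}. They are a directed relative of the 1-2-3 problem of Karo\'nski, {\L}uczak and Thomason~\cite{KLT}, solved by Keusch~\cite{Keusch}. The parameter $\pchi$ was first studied systematically by Ahadi and Dehghan~\cite{AD}; early bounds for bipartite and sparse graphs are in~\cite{ACDHM,AHLS}.

The \emph{maximum average degree} $\mad(G)$ is the largest average degree of a subgraph of $G$. Counting edges gives $\pchi(G)\ge\ceil{\mad(G)/2}$, and a central problem of the subject is how much properness adds to this bound. For $r\ge2$, let $c_r$ be the least integer such that every $r$-colorable graph satisfies
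\[
   \pchi(G)\le\ceil{\mad(G)/2}+c_r .
\]
Chen, Mohar and Wu~\cite{CMW} proved that $c_r=O(r\log r/\log\log r)$ and that $c_2=3$. Wang, Wang and Yu~\cite{WWY} proved that $c_r\ge\floor{5r/2}-2$ and that $c_3\le7$. Wu and Lu~\cite{WuLu} extended their methods to $3$-colorings of bounded defect and applied them to graphs on surfaces. They single out $c_3$, which is $f(0)$ in their notation, as a remaining problem, with the bounds $5\le c_3\le7$.

We show that $c_3=6$, so neither of these bounds is attained. To our knowledge, this is the first exact value of $c_r$ beyond the bipartite case.

\begin{theorem}\label{thm:upper}
Let $k\ge0$ be an integer, and let $G$ be a $3$-colorable graph with $\mad(G)\le2k$. Then $\pchi(G)\le k+6$. Given a $3$-coloring of $G$, an orientation meeting this bound can be computed in polynomial time.
\end{theorem}

We work with the potential outdegrees of Chen, Mohar and Wu~\cite{CMW} and assign outdegrees from the largest value downwards. The arguments in~\cite{CMW,WWY,WuLu} use weighted independent sets and matchings to bring every potential down to the current level while that level is still above $k$. We let some potentials stay too large for arbitrarily many levels. Each unit of excess is backed by a pair of neighbors of the same color. Lemma~\ref{lem:pairs} shows that such pairs suffice at every level, provided that the vertices outside one distinguished color class have their pairs inside it. Four levels are enough to reach this situation.

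Planar graphs have $\mad<6$. Triangle-free planar graphs have $\mad<4$ and are $3$-colorable by Gr\"otzsch's theorem~\cite{Grotzsch}. We therefore obtain the following bounds, for which the theorem of~\cite{WWY} gives $10$ and $9$.

\begin{corollary}
Every $3$-colorable planar graph has $\pchi\le9$, and every triangle-free planar graph has $\pchi\le8$.
\end{corollary}

The constant in Theorem~\ref{thm:upper} cannot be lowered.

\begin{theorem}\label{thm:lower}
For every integer $k\ge11$, there is a $3$-colorable graph $G$ with $\mad(G)=2k$ and $\pchi(G)=k+6$.
\end{theorem}

The earlier lower bounds~\cite{CMW,WWY,WuLu} forbid outdegrees at a set of high-degree vertices until too few remain. We borrow their use of many parallel gadgets, together with a triangle gadget and a counting argument from~\cite[Section~2]{WWY}. These force the outdegrees $k+3$, $k+4$ and $k+5$ onto three different color classes. The new ingredient is a gadget that cannot be oriented under these circumstances. It consists of two paths of two-state switches, each of which passes the direction of an edge at one end to the other end.

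Section~2 sets up the level process, and Section~3 proves the two main lemmas. Theorem~\ref{thm:upper} is proved in Section~4. Section~5 gives the construction for Theorem~\ref{thm:lower} and some remarks.

\section{Orientation tools}

\begin{lemma}[Hakimi~\cite{Hakimi}]\label{lem:hakimi}
For an integer $k\ge0$, we have $\mad(G)\le2k$ exactly when $G$ can be oriented with all outdegrees at most $k$.
\end{lemma}

In Sections~2--4 we assume that $\mad(G)\le2k$ and fix an orientation $D_0$ with all outdegrees at most $k$. The next two definitions are an integral form of the framework in~\cite[Section~3]{CMW}.

\begin{definition}\label{def:state}
A \emph{state at level $j$} consists of a set of \emph{settled} vertices and an orientation of the edges with at least one settled end, subject to two conditions.
\begin{enumerate}[label=(S\arabic*)]
\item\label{s:proper} Settled vertices have outdegree greater than $j$, and adjacent settled vertices have different outdegrees.
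\item\label{s:base} Every arc whose tail is unsettled is an arc of $D_0$.
\end{enumerate}
The \emph{potential} $\pi(v)$ of an unsettled vertex $v$ is its degree minus the number of edges already directed into it. Its \emph{gap} is $g(v)=\pi(v)-j$, and $v$ is \emph{active} if $g(v)\ge0$. If $u$ and $v$ are both unsettled and $u\to v$ is an arc of $D_0$, then $u$ is a \emph{child} of $v$ and $v$ is a \emph{parent} of $u$. We write $n(v)$ for the number of children of $v$, and $n_S(v)$ for the number of its children in a set $S$.
\end{definition}

The potential of $v$ counts its current outedges, its parents and its children. By~\ref{s:base}, the first two kinds contribute at most $k$ in total. Hence
\begin{equation}\label{eq:children}
   \pi(v)\ \ge\ n(v)\ \ge\ \pi(v)-k\ =\ (j-k)+g(v).
\end{equation}

\begin{definition}\label{def:round}
In a \emph{round} at level $j$, we choose an independent set $I$ of active vertices, and each $v\in I$ \emph{spares} exactly $g(v)$ of its children. We direct the edges from the spared children to $v$. Every other unoriented edge $vu$ is directed from $v$ to $u$, and we say that $v$ \emph{hits} $u$. The vertices of $I$ become settled.
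\end{definition}

Each chosen vertex gets outdegree $\pi(v)-g(v)=j$, and the edges of spared children agree with $D_0$. A round therefore produces a state at level $j-1$. We use primes for quantities in the new state. For an unchosen vertex $u$,
\begin{equation}\label{eq:gap}
   g'(u)=g(u)+1-(\text{number of vertices that hit }u).
\end{equation}
Two facts will be used repeatedly: an inactive vertex has $g'\le0$, and a chosen vertex hits all of its parents.

The following peeling argument takes the place of the Hall-type theorems used in earlier work.

\begin{lemma}\label{lem:peel}
Consider a bipartite graph with sides $R$ and $Y$, and give each $x\in R$ an integer capacity $b(x)\ge0$. In polynomial time, we can find one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{peel:assign} An assignment of every vertex of $Y$ to a neighbor, with at most $b(x)$ vertices assigned to each $x\in R$.
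\item\label{peel:stuck} A nonempty set $Z\subseteq Y$ such that every $x\in R$ with a neighbor in $Z$ has more than $b(x)$ neighbors in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $Z=Y$. While some $x\in R$ has at least one and at most $b(x)$ neighbors in $Z$, assign these neighbors to $x$ and delete them from $Z$. No vertex of $R$ is used twice. If $Z$ becomes empty, we have~\ref{peel:assign}. Otherwise the process stops with~\ref{peel:stuck}.
\end{proof}

\section{Eviction lemmas}

In this section, we fix a coloring of $G$ with classes $X,Y_1,\ldots,Y_m$, and we abbreviate $n_{Y_i}$ to $n_i$. The number of colors is arbitrary.

Our first lemma constructs one round. We tentatively choose all active vertices of $X$ and evict some of them in favor of vertices of other colors. As in deferred acceptance~\cite{GS}, an eviction is never undone. A vertex that enters later can therefore safely spare any child that has already been evicted.

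\begin{lemma}[Eviction]\label{lem:evict}
Consider a state at level $j$. Suppose that each active $x\in X$ is given integers $b_1(x),\ldots,b_m(x)\ge0$ with
\begin{equation}\label{eq:cap}
   \sum_{i=1}^m\max\{0,\,n_i(x)-b_i(x)\}\ \ge\ g(x).
\end{equation}
Let $W$ be a set of active vertices outside $X$, and suppose that each $w\in W$ is given an integer $t(w)$ with
\begin{equation}\label{eq:threshold}
   0\le t(w)\le n_X(w)-g(w).
\end{equation}
Then a round with the following properties can be found in polynomial time.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{ev:X} Every unchosen active $x\in X$ has more than $b_i(x)$ chosen children in $Y_i$ for some $i$, or is hit by a parent $w\in W$ with $t(w)\ge1$.
\item\label{ev:W} Every unchosen $w\in W$ has more than $t(w)$ chosen children in $X$, or is hit by a vertex other than its children in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
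We maintain sets $R\subseteq X$ and $J\subseteq W$ whose union is independent. Initially, $R$ consists of all active vertices of $X$, and $J$ is empty. Call $w\in W\setminus J$ \emph{needy} if it has no neighbor in $J$ and at most $t(w)$ children in $R$.

For each $i$, apply Lemma~\ref{lem:peel} with capacities $b_i$ to the bipartite graph that joins each needy vertex of $Y_i$ to its parents in $R$. Suppose that for some $i$ we obtain a set $Z$ as in~\ref{peel:stuck}. By~\eqref{eq:threshold}, each $w\in Z$ has at least $n_X(w)-t(w)\ge g(w)$ children in $X\setminus R$. Fix $g(w)$ of them as the children that $w$ will spare. Then add $Z$ to $J$, and delete all neighbors of $Z$ from $R$. Since $Z$ lies in one color class and its vertices were needy, $R\cup J$ remains independent.

Let $x$ be deleted in this step. If $x$ is a parent of a vertex of $Z$, then it has more than $b_i(x)$ children in $Z$. Otherwise $x$ is a child of some $w\in Z$. In that case $t(w)\ge1$, because $w$ was needy while $x$ belonged to $R$. Moreover, $w$ does not spare $x$, because its spared children were selected outside $R$.

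Repeat this step with the updated set of needy vertices. The set $J$ grows each time, so after at most $|W|$ steps we obtain an assignment as in~\ref{peel:assign} for every $i$. We now choose $I=R\cup J$. A vertex $x\in R$ is assigned at most $b_i(x)$ children in $Y_i$. By~\eqref{eq:cap}, at least $g(x)$ of its children are not assigned to it, and we let it spare $g(x)$ of those. This defines the round.

Vertices never leave $J$, so the conclusion reached when $x$ was deleted from $R$ gives~\ref{ev:X}. For~\ref{ev:W}, let $w\in W\setminus J$. If $w$ is needy at the end, then the parent to which it is assigned hits it. If $w$ has a neighbor in $J$, then that neighbor hits it, since vertices of $J$ spare only vertices of $X$. In the remaining case, $w$ has more than $t(w)$ children in $R$.
\end{proof}

\begin{definition}
The \emph{pair number} of an unsettled vertex $v$ \emph{with respect to $X$} is
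\[
   \nu(v)=
   \begin{cases}
      \sum_{i=1}^m\floor{n_i(v)/2},&v\in X,\\[2pt]
      \floor{n_X(v)/2},&v\notin X.
   \end{cases}
\]
\end{definition}

A state with no positive gap can be completed greedily~\cite[Lemma~3.2]{CMW}. The next lemma extends this fact. It places no lower bound on the level.

\begin{lemma}[Completion by pairs]\label{lem:pairs}
Consider a state at level $j\ge0$ in which $g(v)\le\nu(v)$ for every unsettled vertex $v$. In polynomial time, the state can be extended to a proper orientation of $G$ in which these vertices have outdegree at most $j$.
\end{lemma}

\begin{proof}
We find a round that preserves the hypothesis. Apply Lemma~\ref{lem:evict} with $b_i(x)=\ceil{n_i(x)/2}$, with $W$ equal to the set of all active vertices outside $X$, and with $t(w)=g(w)$. Both~\eqref{eq:cap} and~\eqref{eq:threshold} follow from $g\le\nu$.

An inactive vertex has $g'\le0\le\nu'$. Let $v$ be active and unchosen. If $v\in X$, let $d$ be the number of its chosen children. If $v\notin X$, let $d$ be the number of its chosen children in $X$. These $d$ vertices hit $v$, and $\nu'(v)\ge\nu(v)-d$. If some further vertex hits $v$, then~\eqref{eq:gap} gives
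\[
   g'(v)\le g(v)-d\le\nu'(v).
\]

Assume that no further vertex hits $v$, so that $g'(v)=g(v)+1-d$. If $v\notin X$, then~\ref{ev:W} gives $d>g(v)$, and hence $g'(v)\le0$. If $v\in X$, then by~\ref{ev:X} some class $Y_i$ contains $d_i>\ceil{n_i(v)/2}$ chosen children of $v$. Since $d_i\le n_i(v)$, this forces $d_i\ge2$. The term $\floor{n_i(v)/2}$ thus drops by at most $\ceil{d_i/2}\le d_i-1$, and
\[
   \nu'(v)\ge\nu(v)-d+1\ge g'(v).
\]

Perform such rounds at the levels $j,j-1,\ldots,0$. A vertex still unsettled at level $-1$ would have $g(v)=\pi(v)+1>n(v)\ge\nu(v)$, which is impossible. So every vertex is settled, and the orientation is proper by~\ref{s:proper}. Rounds at levels above $|V(G)|$ choose no vertex and can be skipped.
\end{proof}

\section{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $A,B,C$ be the color classes of $G$. We begin at level $k+6$ with no settled vertex.

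The first three rounds are the gap-capping step of~\cite[Lemma~3.4]{CMW}. Choose all active vertices of $C$ at level $k+6$, all active vertices of $B$ at level $k+5$, and all active vertices of $A$ at level $k+4$. By~\eqref{eq:children}, each chosen vertex has enough children to spare. Potentials never increase, so the unsettled vertices of $C$, $B$ and $A$ now have potentials at most $k+5$, $k+4$ and $k+3$, respectively. At level $k+3$ we therefore have
\begin{equation}\label{eq:start}
   g\le0\ \text{on }A,\qquad g\le1\ \text{on }B,\qquad g\le2\ \text{on }C,
   \qquad n(v)\ge g(v)+3 .
\end{equation}

For the round at level $k+3$, we apply Lemma~\ref{lem:evict} with $X=C$. Let $W$ consist of the active vertices of $A$, together with the vertices of $B$ that have gap $1$ and at least one child in $C$. Put $t(w)=0$ for all $w\in W$; then~\eqref{eq:threshold} holds. For an active vertex $x\in C$, set
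\[
   \bigl(b_A(x),b_B(x)\bigr)=
   \begin{cases}
      (1,1),&g(x)\le1,\\
      (2,2),&g(x)=2\text{ and }\max\{n_A(x),n_B(x)\}\ge4,\\
      (1,2),&g(x)=2\text{ and }\max\{n_A(x),n_B(x)\}\le3.
   \end{cases}
\]
In these three cases, the left side of~\eqref{eq:cap} is at least $n(x)-2$, $2$ and $n(x)-3$, respectively. So~\eqref{eq:cap} follows from~\eqref{eq:start}.

We claim that the resulting state at level $k+2$ satisfies $g'\le\nu'$, where pair numbers are now taken \emph{with respect to $B$}. Vertices that were inactive have $g'\le0$, so we only need to consider those that were active and unchosen.

\smallskip
\emph{Vertices of $A$.} Such a vertex has gap $0$ and lies in $W$. It is hit by~\ref{ev:W}, so $g'\le0$.

\smallskip
\emph{Vertices of $B$.} Let $v\in B$, so that $g'(v)\le2$. By~\eqref{eq:children}, $n'(v)\ge g'(v)+2$. If $g'(v)=1$, then $v$ has at least three children in $A\cup C$. Two of them have the same color, and $\nu'(v)\ge1$. If $g'(v)=2$, then $v$ had gap $1$ and was not hit. By~\ref{ev:W} it is not in $W$, so it has no child in $C$. It thus has at least four children in $A$, and $\nu'(v)\ge2$.

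\smallskip
\emph{Vertices of $C$.} Let $x\in C$. Since $t$ vanishes on $W$, the first alternative of~\ref{ev:X} holds. If the capacities of $x$ are $(1,1)$, then $x$ is hit at least twice and $g'(x)\le0$. If they are $(2,2)$, then $x$ is hit at least three times and again $g'(x)\le0$.

Suppose that they are $(1,2)$. Then $n(x)\ge5$ and $n_A(x)\le3$, so $n_B(x)\ge2$. If $x$ is hit at least three times, then $g'(x)\le0$. Otherwise $x$ is hit by exactly two vertices, both of them children in $A$. None of its children in $B$ was chosen, and hence $g'(x)=1\le\floor{n'_B(x)/2}=\nu'(x)$.

\smallskip
This proves the claim. Lemma~\ref{lem:pairs}, with $X=B$, completes the state to a proper orientation with all outdegrees at most $k+6$.

The orientation $D_0$ can be obtained by a standard maximum-flow computation, and all the other steps are polynomial once the coloring is known.
\end{proof}

\begin{remark}
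Lemma~\ref{lem:pairs} also yields the bound $c_2\le3$ of~\cite{CMW}. Cap one side $X$ of a bipartite graph at level $k+3$ and the other side at level $k+2$. At level $k+1$, a vertex with positive gap lies in $X$, has gap $1$, and has at least two children by~\eqref{eq:children}.
\end{remark}

\section{The lower bound}

\subsection{Templates and switches}

We first describe gadgets without their edges to the high-degree vertices. The values below will become outdegrees after we add $k$.

\begin{definition}\label{def:template}
A \emph{template} is a graph $T$ with a coloring $c:V(T)\to\{0,1,2\}$, integer \emph{heights} $h(v)\le2+c(v)$, and a \emph{reference orientation} in which every vertex $v$ has indegree at least $h(v)$.

In an arbitrary orientation of $T$, the \emph{value} of $v$ is $\val(v)=h(v)-d^-(v)$. The orientation is \emph{good} if adjacent vertices have different values, and \emph{capped} if all values are at most $2$.
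\end{definition}

The following piece is the three-color case of a gadget of Wang, Wang and Yu~\cite[Lemma~2]{WWY}.

\begin{construction}\label{con:floor}
Let $\ell\le2$. To give a vertex $s$ an \emph{$\ell$-floor}, add a triangle $q_0q_1q_2$ and the two \emph{floor edges} $sq_1$ and $sq_2$. Set $h(q_0)=\ell-2$ and $h(q_1)=h(q_2)=\ell-1$. Give $q_0$ the color of $s$, and give $q_1,q_2$ the other two colors. The reference arcs are $q_0\to q_1$, $q_0\to q_2$, $q_1\to q_2$, $q_1\to s$ and $q_2\to s$.
\end{construction}

The three new vertices satisfy the requirements of Definition~\ref{def:template}, and $s$ receives two reference arcs.

\begin{lemma}\label{lem:floor}
Let $s$ have an $\ell$-floor. Suppose that, in a good orientation, at most $h(s)-\ell$ edges other than the floor edges are directed into $s$. Then $\val(s)\ge\ell$.
\end{lemma}

\begin{proof}
Let $e\in\{0,1,2\}$ be the number of floor edges directed into $s$, so that $\val(s)\ge\ell-e$. It suffices to show that each integer in $[\ell-e,\ell-1]$ is the value of $q_1$ or $q_2$.

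The values of $q_0,q_1,q_2$ are distinct and at most $\ell-1$. Their sum is
\[
   (3\ell-4)-3-(2-e)=3\ell-9+e .
\]
Three distinct integers that are at most $\ell-2$ have sum at most $3\ell-9$. So if $e\ge1$, one of the values is $\ell-1$. It does not belong to $q_0$, and we may assume that it belongs to $q_1$. If $e=2$, the other two values are distinct, at most $\ell-2$, and have sum $2\ell-6$. They are therefore $\ell-2$ and $\ell-4$. In this case $q_2$ has indegree at most $2$, so $\val(q_2)\ge\ell-3$. Hence $\val(q_2)=\ell-2$.
\end{proof}

\begin{construction}\label{con:unit}
For $\ell=2,1,0,-1$ in turn and for $c\in\{1,2\}$, we define an \emph{$\ell$-unit of color $c$}. It has a \emph{root} $s$ of color $c$ and height $3$, and $s$ has an $\ell$-floor. For each $i$ with $\ell<i\le2$, it also contains a new $i$-unit of color $3-c$. The root of that unit is joined to $s$ by an edge whose reference direction is away from $s$.
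\end{construction}

A unit will be joined to the rest of a template only through edges at its root. We call these edges its \emph{ports}. Each unit nested inside another has exactly one port. A root has reference indegree at least $3$ as soon as one of its ports is a reference arc entering it, and this holds for all nested units.

\begin{lemma}\label{lem:unit}
Let $s$ be the root of an $\ell$-unit in a template. In a good capped orientation, if at most one port is directed into $s$, then $\val(s)=\ell$.
\end{lemma}

\begin{proof}
We use downward induction on $\ell$. The $2-\ell$ units attached to $s$ in Construction~\ref{con:unit} have one port each, so their roots have the values $\ell+1,\ldots,2$. Since the orientation is good and capped, $\val(s)\le\ell$. Apart from the floor edges, at most $(2-\ell)+1=h(s)-\ell$ edges are directed into $s$. Lemma~\ref{lem:floor} gives $\val(s)\ge\ell$.
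\end{proof}

Thus a root with one port has a fixed value. A root with two ports is a switch: it has value $\ell$ unless both ports are directed into it.

\begin{construction}\label{con:obstruction}
The template $T^*$ has a vertex $z$ of color $2$ and height $4$, and two vertices $x,y$ of color $0$ and height $0$. We add the following edges, listed with their reference directions. All units are new and pairwise disjoint.
\begin{enumerate}[label=(T\arabic*)]
\item The arcs $x\to z$ and $y\to z$.
\item\label{t:block} Arcs from $z$ to the root of a $2$-unit and to the root of a $1$-unit, both of color $1$.
\item For each $\ell\in\{0,-1\}$, a path
\[
   P_\ell:\quad y\to u_\ell\to v_\ell\to w_\ell\to z,
\]
where $u_\ell,v_\ell,w_\ell$ are the roots of $\ell$-units of colors $1,2,1$, respectively.
\end{enumerate}
\end{construction}

The coloring is proper, $z$ has reference indegree $4$, and a reference arc enters every root through a port. So $T^*$ is a template. The vertices $x$, $y$ and $z$ have degrees $1$, $3$ and $6$.

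\begin{lemma}\label{lem:obstruction}
The template $T^*$ has no good capped orientation.
\end{lemma}

\begin{proof}
Suppose that it has one. Call an inner vertex of $P_\ell$ a \emph{sink} if both of its ports are directed into it. By Lemma~\ref{lem:unit}, an inner vertex that is not a sink has value $\ell$. Two consecutive inner vertices cannot both be sinks, because they share an edge. They cannot both be non-sinks, because the orientation is good. Hence $u_\ell$ is a sink if and only if $w_\ell$ is. Each path $P_\ell$ is therefore in one of two modes:
\begin{itemize}
\item \emph{open}: $u_\ell$ and $w_\ell$ are non-sinks, and both have value $\ell$;
\item \emph{closed}: $u_\ell$ and $w_\ell$ are sinks, so $y\to u_\ell$ and $z\to w_\ell$.
\end{itemize}

The two roots in~\ref{t:block} have values $2$ and $1$, so $\val(z)\le0$. Since $z$ has height $4$ and degree $6$, we have $\val(z)=d^+(z)-2$. There are three cases.

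\smallskip
\emph{Case 1: $\val(z)=0$ and $d^+(z)=2$.} The path $P_0$ is closed, since otherwise $\val(w_0)=0$. Also $z\to x$, since otherwise $\val(x)=0$. So the outedges of $z$ go to $w_0$ and $x$. It follows that $P_{-1}$ is open and $y\to z$. As $y\to u_0$ as well, $\val(y)\in\{0,-1\}$. These are the values of its neighbors $z$ and $u_{-1}$.

\smallskip
\emph{Case 2: $\val(z)=-1$ and $d^+(z)=1$.} The path $P_{-1}$ is closed, since otherwise $\val(w_{-1})=-1$. So the only outedge of $z$ goes to $w_{-1}$. It follows that $P_0$ is open and $y\to z$. As $y\to u_{-1}$ as well, $\val(y)\in\{0,-1\}$. These are the values of its neighbors $u_0$ and $z$.

\smallskip
\emph{Case 3: $\val(z)=-2$ and $d^+(z)=0$.} Both paths are open and $y\to z$, so $\val(y)\in\{0,-1,-2\}$. These are the values of its neighbors $u_0$, $u_{-1}$ and $z$.

\smallskip
In each case $y$ has the same value as one of its neighbors, a contradiction.
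\end{proof}

\subsection{The extremal graphs}

For $\ell\in\{1,2\}$, let $T_\ell$ be the template consisting of a vertex $s$ of color $0$ and height $\ell$ together with an $\ell$-floor. By Lemma~\ref{lem:floor}, $\val(s)=\ell$ in every good orientation of $T_\ell$.

For each $T\in\{T_1,T_2,T^*\}$ and each $v\in V(T)$, we have
\begin{equation}\label{eq:offset}
   -5\le h(v)-d_T(v)\le0 .
\end{equation}
Indeed, the difference is $\ell-4$ at the three vertices of an $\ell$-floor, where $-1\le\ell\le2$. A root has height $3$ and degree between $3$ and $7$. At $x$, $y$, $z$, and at the vertex $s$ of $T_\ell$, the difference is $-1$, $-3$, $-2$ and $\ell-2$, respectively.

\begin{construction}\label{con:graph}
Let $k\ge11$ and $N=3k(k+5)+1$. Start with the complete tripartite graph $K=K_{k,k,k}$, whose vertices we call \emph{anchors}. Add the following families.
\begin{enumerate}[label=(G\arabic*)]
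\item\label{g:single} For each anchor $a$ and each $t\in[1,k]$, add $N$ vertices. Join each of them to $t$ anchors from the part containing $a$, one of which is $a$.
\item\label{g:template} For each ordered triple $(a_0,a_1,a_2)$ of anchors from three different parts and each $T\in\{T_1,T_2,T^*\}$, add $N$ copies of $T$. In each copy, join every vertex $v$ to exactly $k+h(v)-d_T(v)$ anchors. These anchors lie outside the part containing $a_{c(v)}$ and include both $a_i$ with $i\ne c(v)$.
\end{enumerate}
By~\eqref{eq:offset}, the number of anchors required in~\ref{g:template} lies in $[k-5,k]$, so the choice is possible. Call the resulting graph $G_k$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Color the anchors by their parts. Give a vertex in~\ref{g:single} a color different from that of $a$, and give a vertex $v$ in~\ref{g:template} the color of $a_{c(v)}$. This is a $3$-coloring of $G_k$.

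In an orientation of $G_k$, call an added vertex from~\ref{g:single} or a copy from~\ref{g:template} \emph{free} if all of its edges to anchors are directed towards the anchors. A free vertex in~\ref{g:single} has outdegree $t$. A vertex $v$ of a free copy of $T$ has outdegree
\begin{equation}\label{eq:free}
   \bigl(k+h(v)-d_T(v)\bigr)+\bigl(d_T(v)-d_T^-(v)\bigr)=k+\val(v).
\end{equation}

Give the $2k$-regular graph $K$ an Eulerian orientation, make every added vertex and copy free, and use the reference orientation inside each copy. All values are then at most $0$, so all outdegrees are at most $k$. Lemma~\ref{lem:hakimi} gives $\mad(G_k)\le2k$, and the subgraph $K$ shows that equality holds. By Theorem~\ref{thm:upper}, $\pchi(G_k)\le k+6$.

Suppose that $G_k$ has a proper orientation with all outdegrees at most $k+5$. The anchors have at most $3k(k+5)<N$ outedges in total, so each family in Construction~\ref{con:graph} has a free member. By~\eqref{eq:free}, every free copy carries a good orientation.

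Let $a$ be an anchor. The free vertices in~\ref{g:single} show that $d^+(a)\notin[1,k]$. Free copies of $T_1$ and $T_2$ for a triple with $a_1=a$ give $a$ neighbors of outdegrees $k+1$ and $k+2$. Hence
\[
   d^+(a)\in\{0,\,k+3,\,k+4,\,k+5\}.
\]
If all anchors in one part had outdegree $0$, then the $3k^2$ edges of $K$ would have their tails in the other two parts. This would give $3k^2\le2k(k+5)$, contrary to $k\ge11$. So each part contains an anchor of nonzero outdegree. Three such anchors are pairwise adjacent, and we can name them $a_0,a_1,a_2$ so that $d^+(a_i)=k+3+i$.

Take a free copy of $T^*$ for this triple. A vertex $v$ of the copy has $\val(v)\le h(v)\le2+c(v)$. For every $i<c(v)$ it is adjacent to $a_i$, so $\val(v)\ne3+i$ by~\eqref{eq:free}. Hence $\val(v)\le2$. The copy thus carries a good capped orientation, contradicting Lemma~\ref{lem:obstruction}. Therefore $\pchi(G_k)=k+6$.
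\end{proof}

\subsection{Final remarks}

The distinguished class in Lemma~\ref{lem:pairs} is essential. In the reference orientation of $T^*$, every vertex of height $3$ has two inneighbors of the same color, and $z$ has the two pairs $\{x,y\}$ and $\{w_0,w_{-1}\}$. So each unit of height above $2$ is backed by a monochromatic pair, yet there is no good capped orientation.

The algorithm in Theorem~\ref{thm:upper} uses a $3$-coloring. Removing this requirement would solve approximate graph coloring.

\begin{proposition}
Fix an integer $c\ge6$. Suppose that a polynomial-time algorithm finds, for every $3$-colorable graph, a proper orientation with outdegrees at most $\ceil{\mad/2}+c$. Then $3$-colorable graphs can be colored with $c+1$ colors in polynomial time.
\end{proposition}

\begin{proof}
Let $G$ be $3$-colorable with $n$ vertices. For each $v\in V(G)$ and $t\in[1,n]$, attach a complete bipartite graph. Its small side consists of $v$ and $t-1$ new vertices, and its large side consists of $t(n+c)+1$ new vertices. The result is $3$-colorable and has an orientation with outdegrees at most $n$. The algorithm therefore returns a proper orientation with outdegrees at most $n+c$. In each attached graph, some vertex of the large side has outdegree $t$. So the outdegrees on $V(G)$ lie in $\{0\}\cup[n+1,n+c]$, and they color $G$.
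\end{proof}

According to a recent preprint~\cite{OpenAI}, this coloring problem is NP-hard for every fixed $c$.

We have not determined $c_r$ for $r\ge4$, nor the largest proper orientation number of a planar graph. The values $c_2=3$ and $c_3=6$ agree with both $\ceil{5r/2}-2$ and $3r-3$, and these formulas first differ at $r=4$. If $c_4=8$, then every planar graph has $\pchi\le11$, one more than the lower bound in~\cite{AHLS}.

\end{document}
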